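\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
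\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Schreier split extensions in arbitrary unital categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define homogeneous split epimorphisms in any unital category, using only finite limits and no chosen structure, and we show that the category is $\s$-protomodular with respect to them. For monoids and semirings they are the classical ones, and all points are homogeneous exactly when the category is protomodular.

A one-sided version of the definition characterises the left and right Schreier split epimorphisms of monoids. It extends a theorem of Montoli, Rodelo and Van der Linden, without assuming regularity, coproducts, comonadic covers or a natural imaginary splitting.
\end{abstract}

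\maketitle

\section{Introduction}

Among the split epimorphisms of monoids, the Schreier ones are those which come from actions, and they share many properties with split epimorphisms of groups~\cite{Book,BMMS}. The notion of an $\s$-protomodular category~\cite{Book,Sproto} axiomatises this situation. It applies to the Schreier split epimorphisms of every J\'onsson--Tarski variety~\cite{MM}, that is, of every variety which is a unital category.

Montoli, Rodelo and Van der Linden~\cite{ise} carried this result beyond varieties. They work in a regular unital category with binary coproducts, equipped with a comonad of projective covers and a natural imaginary splitting $t$. They define intrinsic Schreier split epimorphisms with respect to these data, prove $\s$-protomodularity \cite[Corollary~6.5]{ise}, and recover the classical notions for monoids \cite[Theorem~5.10]{ise}. In the sequel~\cite{isso} the covers need no longer be projective, but the other assumptions remain. This is the most general result of its kind that we know of.

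These assumptions exclude categories as close to monoids as finite monoids and Hausdorff topological monoids. Furthermore, the resulting class depends on the chosen data, and it may be too small. Heyting semilattices form a protomodular variety, yet not all of their points are Schreier \cite[Example~7.7]{ise}. Asking for the Schreier condition for all $t$ at once gives the homogeneous split epimorphisms of monoids, but it discards some split extensions of groups (Remark~\ref{groups}).

Our aim is to remove every assumption other than unitality. Of course, a unital category is always $\s$-protomodular for the class of product projections; the problem is to find a general definition which gives the expected classes. We attach to each unital category $\C$ a class $\cH$ of \emph{intrinsically homogeneous} points, depending on $\C$ alone, with the following properties.
\begin{itemize}
\item $\C$ is $\cH$-protomodular and $\cH$ contains the product projections. It contains all points if and only if $\C$ is protomodular (Theorem~\ref{main}).
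\item $\cH$ is the intersection of the classes of Schreier points attached to the maximal \emph{orientations} of $\C$. Every orientation gives an $\s$-protomodular structure (Theorem~\ref{main}), and those of~\cite{ise,isso} are special cases (Theorem~\ref{comparison}).
\item Monoids have exactly two maximal orientations. They give the right and the left homogeneous split epimorphisms, and $\cH$ consists of the homogeneous ones. The three classes are also recovered for finite monoids, sheaves of monoids and Hausdorff monoids (Theorem~\ref{monoids}). For semirings, $\cH$ is the class of Schreier split epimorphisms (Theorem~\ref{semirings}).
\end{itemize}
Finally, we show that the independence of special and protomodular objects, proved in \cite[Theorem~7.3]{ise} for the Schreier class, persists for every class containing the product projections (Theorem~\ref{independence}).

The method has two ingredients. The existence of a Schreier retraction is expressed through a many-valued addition of morphisms, inspired by the approximate operations of Bourn and Janelidze~\cite{AMO} and the imaginary addition of~\cite{isso}. Its uniqueness is replaced by a condition on equalisers, modelled on the passage from quasi-compact to coherent objects in a topos \cite[Expos\'e~VI]{SGA}.

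\section{Schreier and homogeneous split extensions of monoids}\label{recall}

Let $f\colon X\to Y$ be a split epimorphism of monoids with section $s$ and kernel $K$. Consider the functions
\[
\rho,\lambda\colon K\times Y\to X,\qquad \rho(a,y)=a\cdot s(y),\qquad \lambda(a,y)=s(y)\cdot a.
\]
Following~\cite{Book,BMMS}, the pair $(f,s)$ is \defn{Schreier} or \defn{right homogeneous} when $\rho$ is invertible, \defn{left homogeneous} when $\lambda$ is, and \defn{homogeneous} when both are. We use the same definitions for internal monoids in a finitely complete category. In a J\'onsson--Tarski variety, whose theory has a unique constant $0$ and an operation with $x+0=x=0+x$, they are applied to $+$.

When $\rho$ is only surjective, $(f,s)$ is called \defn{weakly Schreier}; see \cite{Partial,Faul}, and \cite{MMF} for a version in general varieties. The Split Short Five Lemma fails for such split epimorphisms~\cite{Faul}, so the injectivity of $\rho$ cannot simply be dropped.

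\section{$\s$-protomodular categories}

Throughout, $\C$ is a pointed finitely complete category. A subobject \defn{contains} a morphism when that morphism factors through it. A family of morphisms with a common codomain is \defn{jointly extremal-epimorphic} when no proper subobject contains all of them. Such a family is jointly epimorphic.

A \defn{point} $A$ consists of morphisms $f\colon X\to Y$ and $s\colon Y\to X$ with $fs=1_Y$. We call $Y$ its base, write $k\colon K\to X$ for the kernel of $f$, and add the subscript $A$ when needed. Finite limits in the category $\Pt(\C)$ of points are computed componentwise, and they commute with taking kernels. A morphism of points $B\to A$ is determined by its component $X_B\to X_A$, which we denote by the same letter. All classes of points are assumed closed under isomorphisms, and finite products include the empty product $0$.

A point is \defn{strong} when $(k,s)$ is jointly extremal-epimorphic. It is \defn{trivial} when it is isomorphic to a product projection $K\times Y\to Y$ with section $\la0,1_Y\ra$. The category $\C$ is \defn{unital} when the trivial points are strong, and \defn{protomodular} when all points are~\cite{BB}.

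\begin{definition}\cite[Definition~8.1.1]{Book}
Let $\s$ be a class of points which is stable under pullbacks along morphisms into the base. Then $\C$ is \defn{$\s$-protomodular} when $\s$ consists of strong points and is closed under finite limits in $\Pt(\C)$.
\end{definition}

We shall need the usual argument for the Split Short Five Lemma in the following form.

\begin{lemma}\label{five}
Let $g\colon B\to A$ be a morphism of points which is invertible on kernels and on bases. If $A$ and $B\times_AB$ are strong, then $g$ is invertible.
\end{lemma}
\begin{proof}
The two projections $B\times_AB\to B$ agree on the kernel and on the section, so they are equal. Hence $g$ is a monomorphism. It contains $k_A$ and $s_A$, so it is invertible.
\end{proof}

\section{Sums of morphisms}

Instead of choosing an addition of morphisms, we consider all candidates for a sum at the same time.

\begin{definition}
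Let $a$, $b$, $c\colon Z\to X$ be morphisms. We say that $c$ is a \defn{sum} of $a$ and $b$, and write $c\in a\oplus b$, when every subobject of $Z\times Z\times X$ which contains $\la1_Z,0,a\ra$ and $\la0,1_Z,b\ra$ also contains $\la1_Z,1_Z,c\ra$.
\end{definition}

\begin{example}
In the category $\Mon$ of monoids, identify morphisms $\N\to X$ with elements of $X$. The submonoid of $\N\times\N\times X$ generated by $(1,0,a)$ and $(0,1,b)$ contains $(1,1,c)$ exactly when $c=ab$ or $c=ba$. So $a\oplus b=\{ab,ba\}$.
\end{example}

\begin{lemma}\label{sums}
Suppose that $c\in a\oplus b$, where $a$, $b$, $c\colon Z\to X$.
\begin{enumerate}
\item $gc\in ga\oplus gb$ for every $g\colon X\to X'$.
\item $\la c,v,w\ra\in\la a,v,0\ra\oplus\la b,0,w\ra$ for all $v\colon Z\to V$ and $w\colon Z\to W$.
\item If $a=ma'$ and $b=mb'$ for a monomorphism $m\colon M\to X$, then $c=mc'$ with $c'\in a'\oplus b'$.
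\item If $b=0$, then $c=a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any morphism $\varphi$ with domain $Z\times Z\times X$, taking inverse images of subobjects along $\la\pi_1,\pi_2,\varphi\ra$ shows that
\[
\varphi\la1_Z,1_Z,c\ra\in\varphi\la1_Z,0,a\ra\oplus\varphi\la0,1_Z,b\ra.
\]
The choices $\varphi=g\pi_3$ and $\varphi=\la\pi_3,v\pi_1,w\pi_2\ra$ give (1) and (2). For (3), regard $Z\times Z\times M$ and its subobjects as subobjects of $Z\times Z\times X$. For (4), use the equaliser of $\pi_3$ and $a\pi_1$.
\end{proof}

\begin{lemma}\label{units}
If $\C$ is unital, then $a\in a\oplus0$ and $a\in0\oplus a$ for every $a\colon Z\to X$.
\end{lemma}
\begin{proof}
If a subobject contains $\la1_Z,0,a\ra$ and $\la0,1_Z,0\ra$, then its inverse image along $\la\pi_1,\pi_2,a\pi_1\ra\colon Z\times Z\to Z\times Z\times X$ contains $\la1_Z,0\ra$ and $\la0,1_Z\ra$. This inverse image is therefore $Z\times Z$, and contains the diagonal. The second claim is symmetric.
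\end{proof}

\section{Intrinsically homogeneous split extensions}

From now on $\C$ is unital. We first translate the equation $x=kq(x)\cdot sf(x)$.

\begin{definition}\label{decomposable}
Let $A$ be a point. A morphism $x\colon Z\to X_A$ \defn{decomposes} when
\[
x\in kq\oplus sfx\qquad\text{for some $q\colon Z\to K_A$.}
\]
The point $A$ is \defn{decomposable} when, for every morphism of points $u\colon D\to A$, the morphisms $p\colon Z\to X_D$ such that $up$ decomposes, with $Z$ arbitrary, are jointly extremal-epimorphic. We write $\cD$ for the class of decomposable points.
\end{definition}

By Lemma~\ref{units}, the point $0$ is decomposable: take for $p$ the identity.

\begin{proposition}\label{strong}
Every decomposable point is strong. If $\C$ is protomodular, then every point is decomposable.
\end{proposition}
\begin{proof}
By Lemma~\ref{sums}(3), a subobject of $X_A$ which contains $k$ and $s$ contains every morphism that decomposes. Taking $u=1_A$ gives the first claim.

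For any $u\colon D\to A$, Lemma~\ref{units} shows that $uk_D$ and $us_D$ decompose: the first factors through $k$ and satisfies $sfuk_D=0$, while $sfus_D=us_D$. If $\C$ is protomodular, then $(k_D,s_D)$ is jointly extremal-epimorphic.
\end{proof}

In~\cite{ise}, the second Schreier axiom makes morphisms compatible with retractions, and this is what yields closure under equalisers \cite[Propositions~5.7 and~6.3]{ise}. We take a property of equalisers as our substitute for that axiom.

\begin{definition}
Let $\cA$ be a class of points containing $0$. We write $\Sch(\cA)$ for the class of those points $A$ such that, for every $B\in\cA$:
\begin{itemize}
\item[\textbf{(C1)}] $B\times A$ belongs to $\cA$;
\item[\textbf{(C2)}] the equaliser of any two morphisms $B\to A$ belongs to $\cA$.
\end{itemize}
\end{definition}

Taking $B=0$ shows that $\Sch(\cA)\subseteq\cA$.

\begin{definition}\label{homogeneous}
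Let $\cW$ be the class of points all of whose finite powers are decomposable. A point is \defn{intrinsically homogeneous} when it belongs to
\[
\cH=\Sch(\cW).
\]
An \defn{orientation} of $\C$ is a class $\cO$ of decomposable points, closed under finite products, such that $\Sch(\cO)$ contains the trivial points. The points in $\Sch(\cO)$ are called \defn{$\cO$-Schreier}. Orientations are ordered by inclusion.
\end{definition}

The class $\cH$ and the collection of maximal orientations involve no choices, so they are preserved by equivalences of categories. The following result is the reason why $\cH$ contains the trivial points.

\begin{proposition}\label{trivial}
Every trivial point belongs to $\Sch(\cD)$.
\end{proposition}
\begin{proof}
Let $A$ be the trivial point $K_A\times Y_A\to Y_A$, with first projection $\pi$. Let $B=(f,s)$ be decomposable, with kernel $k$.

For \textbf{(C1)}, consider $\la u,v,w\ra\colon X_D\to X_B\times K_A\times Y_A$ underlying a morphism $D\to B\times A$. If $up\in kq\oplus sfup$, then Lemma~\ref{sums}(2) gives
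\[
\la u,v,w\ra p\in\la kq,vp,0\ra\oplus\la sfup,0,wp\ra.
\]
So $\la u,v,w\ra p$ decomposes whenever $up$ does, and $B\times A$ is decomposable.

For \textbf{(C2)}, let $e\colon E\to B$ be the equaliser of $g$, $h\colon B\to A$. It suffices to prove that $x\colon Z\to X_E$ decomposes whenever $ex$ does. Suppose that $ex\in kq\oplus sfex$. Since $\pi gs=0=\pi hs$, parts (1) and (4) of Lemma~\ref{sums} give
\[
\pi gkq=\pi gex=\pi hex=\pi hkq.
\]
Also $f_Agk=0=f_Ahk$, so that $gkq=hkq$. Hence $kq=ek_Eq'$ for some $q'\colon Z\to K_E$. As $sfex=es_Ef_Ex$, Lemma~\ref{sums}(3) gives $x\in k_Eq'\oplus s_Ef_Ex$.
\end{proof}

\section{Stability properties}

In this section we prove that the classes of Definition~\ref{homogeneous} make $\C$ an $\s$-protomodular category.

\begin{proposition}\label{limits}
For any class $\cA$ of points containing $0$, the class $\Sch(\cA)$ is closed under finite limits in $\Pt(\C)$. If it contains the trivial points, then it is stable under pullbacks along morphisms into the base.
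\end{proposition}
\begin{proof}
Clearly $0\in\Sch(\cA)$. Let $A$, $A'\in\Sch(\cA)$ and $B\in\cA$. Then $B\times A\times A'\in\cA$ by \textbf{(C1)}, used twice. The equaliser of two morphisms $B\to A\times A'$ is obtained by equalising first in $A$ and then in $A'$, so it lies in $\cA$ by \textbf{(C2)}, used twice. Thus $A\times A'\in\Sch(\cA)$.

Let $E$ be the equaliser of two morphisms $A\to A'$. Then $B\times E$ is the equaliser of two morphisms $B\times A\to A'$, so it lies in $\cA$. Two morphisms $B\to E$ have the same equaliser as their composites with the monomorphism $E\to A$. Thus $E\in\Sch(\cA)$.

Finally, write $I_Y$ for the trivial point $(1_Y,1_Y)$. The pullback of a point $A$ with base $Y$ along $Z\to Y$ is the finite limit $A\times_{I_Y}I_Z$.
\end{proof}

\begin{proposition}\label{DW}
$\Sch(\cD)\subseteq\cH$. In particular, $\cH$ contains the trivial points.
\end{proposition}
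\begin{proof}
Let $A\in\Sch(\cD)$, $B\in\cW$ and $n\geq0$. Then $B^n\in\cD$, and $A^n\in\Sch(\cD)$ by Proposition~\ref{limits}. Hence $(B\times A)^n\in\cD$. If $E$ is the equaliser of two morphisms $B\to A$, then $E^n$ is the equaliser of two morphisms $B^n\to A^n$, so $E^n\in\cD$. The last claim follows from Proposition~\ref{trivial}.
\end{proof}

\begin{proposition}\label{maximal}
Let $\cO$ be maximal among the classes of decomposable points which are closed under finite products. Then $\cH\subseteq\Sch(\cO)$, and $\cO$ is a maximal orientation.
\end{proposition}
\begin{proof}
Note that $\cO\subseteq\cW$. Let $\cO'$ consist of the equalisers of pairs of morphisms $B\times A\to A'$, with $B\in\cO$ and $A$, $A'\in\cH$. By the definition of $\cH$ we have $\cO'\subseteq\cW\subseteq\cD$. The class $\cO'$ contains $\cO$, and it is closed under finite products because $\cO$ and $\cH$ are. Hence $\cO'=\cO$. The cases $A'=0$ and $A=0$ now give $\cH\subseteq\Sch(\cO)$. By Proposition~\ref{DW}, $\cO$ is an orientation, and it is clearly maximal.
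\end{proof}

By Zorn's lemma, applied in a universe for which $\C$ is small, it follows that every class of decomposable points closed under finite products lies in a maximal orientation. In particular, the maximal orientations are exactly the classes of Proposition~\ref{maximal}.

\begin{theorem}\label{main}
Let $\C$ be any unital category.
\begin{enumerate}
\item $\C$ is $\cH$-protomodular, and $\cH$ contains the trivial points.
\item $\C$ is $\Sch(\cO)$-protomodular for every orientation $\cO$.
\item Maximal orientations exist, and $\cH$ is the intersection of the classes $\Sch(\cO)$ for $\cO$ maximal.
\item $\C$ is protomodular if and only if every point belongs to $\cH$.
\end{enumerate}
\end{theorem}
\begin{proof}
The classes $\cH$ and $\Sch(\cO)$ consist of decomposable points, so (1) and (2) follow from Propositions~\ref{strong}, \ref{limits} and~\ref{DW}.

For (3), existence and one inclusion have just been proved. Suppose that $A$ is $\cO$-Schreier for all maximal $\cO$, and let $B\in\cW$. The finite powers of $B$ lie in some maximal orientation $\cO$. Then $B\times A$ and the equalisers of pairs $B\to A$ lie in $\cO\subseteq\cW$. Hence $A\in\cH$.

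If $\C$ is protomodular, then $\cD$ contains all points by Proposition~\ref{strong}, and hence so do $\cW$ and $\cH$. The converse follows from (1).
\end{proof}

The hypothesis cannot be weakened: if a pointed finitely complete category is $\s$-protomodular for a class containing the trivial points, then it is unital by definition.

In the Split Short Five Lemma, only the codomain needs to be Schreier.

\begin{corollary}\label{strong five}
Let $g\colon B\to A$ be invertible on kernels and on bases. Suppose that $B\in\cW$ and $A\in\cH$, or that $B\in\cO$ and $A\in\Sch(\cO)$ for an orientation $\cO$. Then $g$ is invertible.
\end{corollary}
\begin{proof}
The point $B\times B$ lies in $\cW$, respectively in $\cO$. By \textbf{(C2)}, so does $B\times_AB$. Apply Proposition~\ref{strong} and Lemma~\ref{five}.
\end{proof}

\section{Comparison with imaginary morphisms}

Let $\cG$ be a class of objects such that, for every $X$, the morphisms $Z\to X$ with $Z\in\cG$ are jointly extremal-epimorphic. Suppose that, for each $Z\in\cG$, the sets $\C(Z,X)$ carry an operation $+$, natural in $X$, with the zero morphism as a two-sided unit. For a point $A$ and $Z\in\cG$, put
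\[
\theta_A^Z\colon\C(Z,K)\times\C(Z,Y)\to\C(Z,X)\colon(a,y)\mapsto ka+sy.
\]
Let $\cO_\cG$ and $\s_\cG$ be the classes of points for which all these functions are surjective and bijective, respectively.

\begin{proposition}\label{generators}
Both $\cO_\cG$ and $\s_\cG$ are orientations, and
\[
\s_\cG=\Sch(\s_\cG)\subseteq\Sch(\cO_\cG).
\]
\end{proposition}
\begin{proof}
By naturality, the morphisms from $Z$ contained in a given subobject are closed under $+$, and $\la1_Z,0,a\ra+\la0,1_Z,b\ra=\la1_Z,1_Z,a+b\ra$. Hence $a+b\in a\oplus b$. Moreover $f(ka+sy)=y$. So if $A\in\cO_\cG$, then every $Z\to X_A$ with $Z\in\cG$ decomposes, and $A$ is decomposable.

Both classes are closed under finite products and contain the trivial points. Let $E$ be the equaliser of $g$, $h\colon B\to A$, with $A\in\s_\cG$. Since $\theta_A^Z$ is injective, $g$ and $h$ agree on $k_Ba+s_By$ exactly when they agree on $k_Ba$ and on $s_By$. So $\theta_E^Z$ is a pullback of $\theta_B^Z$, and is surjective or bijective when $\theta_B^Z$ is. All claims follow.
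\end{proof}

For instance, in a J\'onsson--Tarski variety we may let $\cG$ consist of the free algebra on one generator. Then $\cO_\cG$ and $\s_\cG$ are the weakly Schreier and the Schreier points.

We now recall the setting of~\cite{ise}, in the more general form given in \cite[Sections~3--5]{isso}. The category $\C$ is regular, has binary coproducts, and carries a comonad $P$ whose counits $P(X)\to X$ are regular epimorphisms. Its co-Kleisli category $\mathbb{K}$ has $\mathbb{K}(W,X)=\C(P(W),X)$, and the canonical functor $\C\to\mathbb{K}$ preserves products. A natural imaginary splitting $t$ provides morphisms $\mu^X\colon X\times X\to X$ in $\mathbb{K}$ which have $0$ as a two-sided unit and are natural with respect to morphisms of $\C$. Put $\theta=\mu^X\circ(k\times s)$. A point is an \defn{intrinsic Schreier split epimorphism} with respect to $t$ when some $q\colon X\to K$ in $\mathbb{K}$ satisfies
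\begin{equation}\label{iS}
\theta\circ\la q,f\ra=1_X\qquad\text{and}\qquad q\circ\theta=\pi_K.
\end{equation}

\begin{theorem}\label{comparison}
In this setting, the intrinsic Schreier split epimorphisms with respect to $t$ are precisely the $\cO$-Schreier points of an orientation $\cO$. Hence \cite[Corollary~6.5]{ise} and its version in~\cite{isso} are instances of Theorem~\ref{main}(2).
\end{theorem}
\begin{proof}
Let $\cG$ consist of the objects $P(W)$, indexed by the objects $W$ of $\C$, with $a+b=\mu^X\circ\la a,b\ra$ on $\mathbb{K}(W,X)$. The counits show that $\cG$ satisfies our assumptions. Since $f\circ\theta=\pi_Y$, the equations~\eqref{iS} say that $\la q,f\ra$ is inverse to $\theta$, and any inverse of $\theta$ has this form. Now $\theta_A^{P(W)}=\mathbb{K}(W,\theta)$. By the Yoneda lemma, $\theta$ is invertible exactly when $A\in\s_\cG$. Apply Proposition~\ref{generators} with $\cO=\s_\cG$.
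\end{proof}

\begin{remark}\label{groups}
This orientation need not be maximal. In the category of groups, with the free group comonad, the word $a^{-1}ba^2$ determines a natural imaginary splitting~\cite{ise}. For the infinite dihedral group $\Z\rtimes C_2\to C_2$, the function $\theta$ is multiplication by $-3$ over the non-trivial element of $C_2$. So this point is not intrinsic Schreier with respect to that splitting. By Theorem~\ref{main}(4), all points of groups, and all points of Heyting semilattices, belong to $\cH$.
\end{remark}

\section{Semirings and monoids}

We now compute maximal orientations and the class $\cH$ in the motivating examples. As in~\cite{Book}, semirings are not required to have a multiplicative unit.

\begin{theorem}\label{semirings}
In the categories of semirings and of commutative monoids, the weakly Schreier points form the only maximal orientation, and $\cH$ is the class of Schreier points.
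\end{theorem}
\begin{proof}
For any point, the elements $a+s(y)$ with $a\in K$ and $y\in Y$ form a subalgebra of $X$. So strong points are weakly Schreier. By Propositions~\ref{strong} and~\ref{generators}, $\cD=\cW$ is the orientation of weakly Schreier points, and $\cH$ contains the Schreier points.

Conversely, let $A\in\cH$. Give $K\times Y$ the componentwise addition and, for semirings, the multiplication of the semidirect product:
\[
(a,y)(a',y')=(aa'+a\,s(y')+s(y)a',\;yy').
\]
We obtain a Schreier point $B$ with base $Y$, and $(a,y)\mapsto a+s(y)$ is a morphism $B\to A$. It is invertible by Corollary~\ref{strong five}, so $A$ is Schreier.
\end{proof}

For monoids we work in the unital category $\Mon(\E)$ of internal monoids, where $\E$ is a finitely complete category such that:
\begin{itemize}
\item[\textbf{(E1)}] $\E$ is extensive~\cite{CLW}: it has finite coproducts, which are disjoint and stable under pullbacks;
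\item[\textbf{(E2)}] every family of subobjects of an object has an intersection (a wide pullback);
\item[\textbf{(E3)}] extremal epimorphisms are stable under pullbacks along regular monomorphisms.
\end{itemize}
Sets, finite sets and all Grothendieck toposes are examples. So are Hausdorff spaces, where \textbf{(E3)} says that a quotient map restricts to a quotient map over a closed subspace.

We compute with generalised elements. By \textbf{(E1)}, morphisms and subobjects may be defined, and their properties checked, by cases along the summands of a finite coproduct. By \textbf{(E2)}, images and generated submonoids exist. A \defn{cover} is a morphism of $\E$ all of whose pullbacks are extremal epimorphisms. Covers are stable under pullbacks, composition, finite products and finite coproducts.

We need one construction. Given a monoid $X$ and a morphism $x\colon T\to X$ in $\E$, put
\[
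X[T]=1+T+X,\qquad \varepsilon=(1,x,1_X)\colon X[T]\to X.
\]
Let the first summand be the unit, and let the product of two elements $d$, $d'$ of the other summands be $\varepsilon(d)\varepsilon(d')$, placed in the last summand. Then $X[T]$ is a monoid and $\varepsilon$ is a morphism of monoids.

\begin{proposition}\label{monoid decomposable}
A point $A$ in $\Mon(\E)$ is decomposable if and only if
\[
(\rho,\lambda)\colon(K\times Y)+(K\times Y)\to X
\]
is a cover.
\end{proposition}
\begin{proof}
Suppose that $(\rho,\lambda)$ is a cover, and let $u\colon D\to A$ be a morphism of points. The pullback of $\rho$ along $u$ is the first projection of
\[
T_\rho=\{(d,a)\in X_D\times K\mid u(d)=a\cdot sfu(d)\}.
\]
Let $Z$ be the submonoid of $X_D\times K$ generated by $T_\rho$, with projections $p$ and $q$. For $z\in T_\rho$ we have
\[
(z,z,up(z))=(z,1,kq(z))\cdot(1,z,sfup(z)).
\]
So if a submonoid of $Z\times Z\times X$ contains $\la1_Z,0,kq\ra$ and $\la0,1_Z,sfup\ra$, then its inverse image along $\la1_Z,1_Z,up\ra$ contains $T_\rho$, and equals $Z$. Thus $up$ decomposes, and $T_\rho\to X_D$ factors through $p$. The same argument applies to the pullback $T_\lambda\to X_D$ of $\lambda$. These two pullbacks are jointly extremal-epimorphic in $\E$, so $A$ is decomposable.

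Conversely, let $A$ be decomposable. Take $x\colon T\to X$ in $\E$, and a subobject $T'$ of $T$ containing the pullback of $(\rho,\lambda)$ along $x$. We must prove that $T'=T$. Let $N\subseteq T\times X$ be the image of the morphism $(K\times T)+(K\times T)\to T\times X$ with components
\[
(a,t)\mapsto(t,\,a\cdot sfx(t))\qquad\text{and}\qquad(a,t)\mapsto(t,\,sfx(t)\cdot a).
\]
The pullback of this morphism along the regular monomorphism $\la1_T,x\ra$ is the pullback of $(\rho,\lambda)$ along $x$. Hence, by \textbf{(E3)},
\begin{equation}\label{N}
\la1_T,x\ra^{-1}(N)\subseteq T'.
\end{equation}

Form $X[T+T]$ using $(x,sfx)$, and $Y[T]$ using $fx$. The codiagonal of $T$ together with $f$, and the second injection together with $s$, define a point
\[
D\colon\quad X[T+T]\rightleftarrows Y[T],
\]
and $\varepsilon$ is a morphism $D\to A$. It suffices to show that the submonoid $X[T'+T]$ contains every $p\colon Z\to X[T+T]$ such that $c=\varepsilon p$ decomposes.

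Write $c\in a\oplus b$ with $a=kq$ and $b=sfc$. Let $Z_0$ and $Z_1$ be the inverse images along $p$ of the unit and of the first copy of $T$. A product of two elements lies in $Z_0$ exactly when both factors do. It lies in $Z_1$ exactly when one factor is in $Z_0$ and the other in $Z_1$. On $Z_0$ we have $b=c=1$, and on $Z_1$ we have $c=xp$. Consider the following conditions on $(z,z',w)\in Z\times Z\times X$:
\begin{itemize}
\item[(i)] if $z'\in Z_0$, then $w=a(z)$;
\item[(ii)] if $z\in Z_0$, then $w=b(z')$;
\item[(iii)] if $z$, $z'\in Z_1$, then $(p(z'),w)\in N$.
\end{itemize}
Condition (i) defines a submonoid which contains $\la1_Z,0,a\ra$ and $\la0,1_Z,b\ra$, hence also $\la1_Z,1_Z,c\ra$. Therefore $a=c=1$ on $Z_0$. It follows that $\la1_Z,0,a\ra$ and $\la0,1_Z,b\ra$ satisfy all three conditions, the third one vacuously.

The three conditions together define a submonoid. Only (iii) needs checking, so take a product of two triples satisfying (i)--(iii), and suppose that its first two coordinates lie in $Z_1$. If one factor has its first two coordinates in $Z_0$, then its last coordinate is $1$, and (iii) is inherited from the other factor. Otherwise the factors are, in some order, $(z,z',a(z))$ with $z'\in Z_0$, and $(v,v',b(v'))$ with $v'\in Z_1$. Then $p$ sends the second coordinate of the product to $t=p(v')$, and the last coordinate is $a(z)\cdot sfx(t)$ or $sfx(t)\cdot a(z)$. So (iii) holds by the definition of $N$.

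Consequently $\la1_Z,1_Z,c\ra$ satisfies (iii): we have $(p(z),xp(z))\in N$ for $z\in Z_1$. By~\eqref{N}, $p$ maps $Z_1$ into $T'$, as required.
\end{proof}

Let $\cO_r$ and $\cO_l$ be the classes of points for which $\rho$, respectively $\lambda$, is a cover.

\begin{theorem}\label{monoids}
Let $\E$ be a finitely complete category satisfying \textbf{\upshape(E1)}--\textbf{\upshape(E3)}. In $\Mon(\E)$:
\begin{enumerate}
\item $\cO_r$ and $\cO_l$ are maximal orientations;
\item the $\cO_r$-Schreier points are precisely the Schreier points, and the $\cO_l$-Schreier points are precisely the left homogeneous ones;
\item the intrinsically homogeneous points are precisely the homogeneous ones.
\end{enumerate}
For monoids and for finite monoids, there are exactly these two maximal orientations.
\end{theorem}
\begin{proof}
By symmetry, in (1) and (2) we need only treat $\cO_r$. We use the following test points. For $T$ in $\E$, write the commutative monoid $1[T]$ as $\{1\}+T+\{\infty\}$. The monoid $J=\{1,\sigma\}$, with $\sigma^2=\sigma$, acts on it by ${}^\sigma t=t^2$. Let $G_T$ be the point $1[T]\rtimes J\rightleftarrows J$, where $(t,j)(t',j')=(t\cdot{}^jt',jj')$. For this point $\rho$ is the identity, whereas $\lambda(t,j)=({}^jt,j)$ does not meet the summand $T\times\{\sigma\}$.

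(1) The class $\cO_r$ is closed under finite products, contains $G_1$, and consists of decomposable points by Proposition~\ref{monoid decomposable}. Suppose that $A\times G_1$ is decomposable. Let $\tau$ be the middle summand of $1[1]$, and pull back the cover $(\rho,\lambda)$ of $A\times G_1$ along $x\mapsto(x,(\tau,\sigma))$. The summand belonging to $\lambda$ becomes empty, and what remains is $\rho_A$. So $A\in\cO_r$, and Proposition~\ref{maximal} applies.

(2) Let $E$ be the equaliser of two morphisms $B\to A$. As in the proof of Proposition~\ref{generators},
\begin{equation}\label{pb}
\text{if $\rho_A$ is a monomorphism, then $\rho_E$ is a pullback of $\rho_B$.}
\end{equation}
Hence every Schreier point is $\cO_r$-Schreier.

Conversely, let $A$ be $\cO_r$-Schreier. Then $\rho_A$ is a cover, and we must show that it is a monomorphism. Since $f\rho_A=\pi_Y$, it suffices to take $a$, $a'\colon T\to K$ and $y\colon T\to Y$ in $\E$ with $a\cdot sy=a'\cdot sy$, and to prove that $a=a'$.

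Put $R=A\times A$, and define $e\colon\{1\}+T\to K_R$ by $e(1)=1$ and $e(t)=(a(t),a'(t))$. Let $X_B\subseteq X_R\times(1[T]\rtimes J)$ consist of the $(r,t,j)$ such that
\[
j=1\ \Rightarrow\ f_R(r)=1,\qquad\qquad t\neq\infty\ \Rightarrow\ r=e(t)\cdot s_Rf_R(r).
\]
This is a submonoid. Indeed, the first condition is clearly preserved by a product $(r,t,j)(r',t',j')$. For the second, suppose that $t\cdot{}^jt'\neq\infty$. Then either $t'=1$ and $t\neq\infty$, so that $rr'=e(t)\cdot s_Rf_R(rr')$; or $t=1$ and $j=1$, so that the first factor is the unit.

We obtain a subpoint $B$ of $R\times G_T$, whose base consists of the $(v,j)\in Y_R\times J$ such that $j=1$ implies $v=1$. Its kernel consists of the $(r,t,1)$ with $r\in K_R$ such that $t\neq\infty$ implies $r=e(t)$. Over the summand $t\neq\infty$, the morphism $\rho_B$ is invertible. Over the summand $t=\infty$, it is a pullback of the cover $\rho_R$. Hence $B\in\cO_r$.

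By \textbf{(C2)}, the equaliser $E$ of the two projections $B\to A$ lies in $\cO_r$. Our assumption on $a$ and $a'$ gives a morphism
\[
T\to X_E\colon t\mapsto\bigl(e(t)\cdot s_R(y(t),y(t)),\;t,\;\sigma\bigr).
\]
The only element of $K_B$ over $t\in T$ is $(e(t),t,1)$, and it lies in $K_E$ exactly when $a(t)=a'(t)$. So the pullback of $\rho_E$ along this morphism is the equaliser of $a$ and $a'$. It is an extremal epimorphism, whence $a=a'$.

(3) By (1), (2) and Proposition~\ref{maximal}, the points in $\cH$ are homogeneous. Conversely, let $A$ be homogeneous and $B$ decomposable. The morphism $(\rho,\lambda)$ of $B\times A$ is a pullback of that of $B$ along the projection. By~\eqref{pb} and its analogue for $\lambda$, the morphism $(\rho,\lambda)$ of an equaliser of two morphisms $B\to A$ is also a pullback of that of $B$. So $A\in\Sch(\cD)\subseteq\cH$, by Propositions~\ref{monoid decomposable} and~\ref{DW}.

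Finally, in sets and in finite sets the covers are the surjections. If $A\notin\cO_r$ and $B\notin\cO_l$, choose $x$ outside the image of $\rho_A$ and $x'$ outside the image of $\lambda_B$. The element $(x,x')$ shows that $A\times B$ is not decomposable. So every orientation lies in $\cO_r$ or in $\cO_l$. The two differ, since $G_1\notin\cO_l$.
\end{proof}

\begin{remark}
Taking opposite monoids is an automorphism of $\Mon$ which exchanges right and left. So a class of Schreier points which is invariant under equivalences must consist of homogeneous points. In this sense Theorem~\ref{monoids} is the best that a definition without choices can achieve.
\end{remark}

\begin{remark}
Finite monoids and Hausdorff monoids both lie outside the scope of~\cite{ise,isso}. The former lack binary coproducts, since $C_2+C_2$ would map onto every finite dihedral group. The latter do not form a regular category. Indeed, $T\mapsto1[T]$ preserves pullbacks, and preserves and reflects extremal epimorphisms, while quotient maps of Hausdorff spaces are not stable under pullbacks.
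\end{remark}

\section{Special objects}

An object $X$ of an $\s$-protomodular category is \defn{$\s$-special}~\cite{Sproto} when the point $(\pi_2,\la1_X,1_X\ra)\colon X\times X\rightleftarrows X$ belongs to $\s$. It is a \defn{protomodular object}~\cite{2Chs} when every pullback of every point with base $X$ is strong.

For the Schreier class, neither notion implies the other \cite[Theorem~7.3]{ise}. The protomodular objects which fail to be special there are Heyting semilattices, and by Theorem~\ref{main}(4) these are all $\cH$-special. One might therefore hope that protomodular objects are always special for a well-chosen class. They are not.

\begin{theorem}\label{independence}
\leavevmode
\begin{enumerate}
\item There is a J\'onsson--Tarski variety $\V$ with a protomodular object which is not $\s$-special for any class $\s$ such that $\V$ is $\s$-protomodular.
\item In the variety of unitary magmas, $C_2$ is $\s$-special whenever $\s$ contains the trivial points, but it is not a protomodular object.
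\end{enumerate}
\end{theorem}
\begin{proof}
Part (2) is essentially \cite[Example~7.4]{ise}, where $C_2$ is shown not to be protomodular. We need only add that $(x,y)\mapsto(x-y,y)$ identifies its diagonal point with a trivial point.

For (1), let $\V$ have a constant $0$, a binary operation $+$ and a ternary operation $\alpha$, subject to
\[
x+0=x=0+x,\qquad\qquad\alpha(x,w,y)+y=x+(w+y).
\]
These imply $\alpha(0,0,0)=0$, so $\V$ is a J\'onsson--Tarski variety. We regard each monoid as an algebra in $\V$, with $\alpha(x,w,y)=x+w$.

Put $K=\Q/\Z$. On $X=K\times\Z$ define
\[
(a,n)+(b,m)=
\begin{cases}
(2a+b,\,m)&\text{if $n=0<m$,}\\
(a+2b,\,n)&\text{if $m=0<n$,}\\
(a+b,\,n+m)&\text{otherwise.}
\end{cases}
\]
This operation is commutative with unit $(0,0)$. Each function $x\mapsto x+y$ is surjective, because $K$ is divisible. Let $\alpha(x,w,y)$ be a solution $z$ of $z+y=x+(w+y)$, chosen to be $x+w$ whenever this is a solution. Then $X$ is an algebra in $\V$.

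We show that $X$ is a protomodular object. Let $(f',s')\colon X'\rightleftarrows X$ be a point, let $g\colon Z\to X$ be a morphism, and let $(z,x')$ be an element of the pullback, with $y=g(z)=f'(x')$. Choose $w\in X$ with $w+y=0$. Then $(y+w)+y=y+(w+y)$, so $\alpha(y,w,y)=y+w=0$. Hence $a=\alpha(x',s'(w),s'(y))$ lies in the kernel of $f'$, and $a+s'(y)=x'+s'(w+y)=x'$. Thus $(z,x')=(0,a)+(z,s'g(z))$, and the pullback is strong.

Now suppose that $\V$ is $\s$-protomodular and $X$ is $\s$-special. The functions $f(a,n)=n$ and $s(n)=(0,n)$ preserve $+$ and $\alpha$, so they form a point $A\colon X\rightleftarrows\Z$. Pulling back the diagonal point of $X$ along $s$ shows that $(\pi_2,\la s,1_\Z\ra)\colon X\times\Z\rightleftarrows\Z$ lies in $\s$. The equaliser of its endomorphisms $(x,n)\mapsto(sf(x),n)$ and $(x,n)\mapsto(s(n),n)$ is isomorphic to $A$, so $A\in\s$.

Let $X_+\rightleftarrows\N$ be the pullback of $A$ along the inclusion $\N\to\Z$. Its pullback along the zero morphism $\N\to\Z$ is the trivial point $K\times\N\rightleftarrows\N$. Both lie in $\s$. The function
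\[
\varphi\colon K\times\N\to X_+,\qquad\varphi(a,0)=(a,0),\qquad\varphi(a,n)=(2a,n)\quad(n>0),
\]
is surjective and preserves $+$. So $X_+$ is associative, $\alpha(x,w,y)=x+w$ holds on it, and $\varphi$ is a morphism of points in $\V$. It is the identity on kernels and on bases, and its kernel pair lies in $\s$. By Lemma~\ref{five} it is invertible. This contradicts $\varphi(\tfrac12,1)=\varphi(0,1)$.
\end{proof}

\end{document}
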